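\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}[1]{\mathbb{E}\left[#1\right]}
\newcommand{\pr}[1]{\mathbb{P}\left(#1\right)}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\se}{\subseteq}

\title{Clique packings in random graphs via planting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Griffiths and Mattos proved that the dense random graph $G(n,p)$ contains $\Omega(n^2/(\log n)^3)$ edge-disjoint cliques of nearly maximum size, by following a clique removal process with the differential equation method. We give a short proof of their theorem in its full range of parameters. The main step is a second moment calculation, which shows that planting a random clique raises the expected packing number by hardly more than sprinkling the same number of random edges. For $p\le 1/2$, this calculation also gives the larger constant that Griffiths and Mattos conjectured.
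\end{abstract}

\maketitle

\section{Introduction}

Write $G(n,p)$ for the binomial random graph with vertex set $[n]$, and $\nu(G)=\nu_k(G)$ for the largest number of pairwise edge-disjoint $k$-cliques in a graph $G$. For fixed $k$, Frankl and R\"odl~\cite{FR} showed that such cliques can cover almost all edges of $G(n,p)$, provided $p$ is not too small. This article concerns the opposite regime, in which $k$ is close to the clique number.

To describe this regime, put
\[
E_p(n,k)\,:=\,\binom nk p^{\binom k2},
\]
and let $k_0$ be the first $k$ at which this expected clique count drops below $1$. For constant $p$ we have $k_0=(2+o(1))\log_{1/p}n$, and with high probability the clique number is $k_0-O(1)$; see Matula~\cite{Matula} and Bollob\'as and Erd\H os~\cite{BE}. In his work on the chromatic number, Bollob\'as~\cite{B88} found $\Omega(n^2/k^4)$ edge-disjoint cliques of size $k=k_0-4$. Alon and Spencer~\cite{AS} conjectured that the right order is $n^2/k^2$. Working in $G(n,1/2)$, Acan and Kahn~\cite{AK} refuted this with an upper bound of $O(n^2/k^3)$, and they also raised the lower bound by a factor of order $\log k$. Griffiths and Mattos~\cite{GM} then closed the gap.

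Their result is stated in terms of the exponent $\gamma$ defined by $E_p(n,k)=n^{\gamma}$. We call a pair of sequences $p=p_n$ and $k=k_n$ \emph{admissible} if there are constants $p_+<1$ and $\gamma_->2$ such that, for large $n$,
\[
n^{-o(1)}\le p\le p_+,\qquad k\ge \log_{1/p}n \qquad\text{and}\qquad \gamma\ge\gamma_- .
\]

\begin{theorem}[Griffiths and Mattos {\cite[Theorem 1.2]{GM}}]\label{thm:main}
If $(p,k)$ is admissible, then with high probability
\[
\nu\big(G(n,p)\big)\,\ge\,\min\left\{\frac{\min\{\gamma-2,1\}\,pn^2\log n}{40k^4},\ \frac{pn^2}{2k^2}\right\}.
\]
\end{theorem}

The proof in~\cite{GM} deletes random $k$-cliques one at a time. It uses the differential equation method to follow the number of cliques on every edge, starting from tail estimates for these counts in $G(n,p)$. Our purpose is to give a short, self-contained proof which needs neither the differential equation method nor any tail estimate for clique counts. It gives $20+o(1)$ in place of $40$, although, unlike~\cite{GM}, it does not describe the removal process.

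The central case is $k=k_0-C$ with $p$ and $C$ constant. Here $E_p(n,j-1)/E_p(n,j)=jp^{1-j}/(n-j+1)=n^{1+o(1)}$ for $j=k_0-O(1)$, and so
\begin{equation}\label{eq:Cgamma}
C-1-o(1)\,\le\,\gamma\,\le\, C+o(1).
\end{equation}
For $C\ge4$ our proof therefore gives $pn^2\log n/(40k^4)$ edge-disjoint cliques, which is~\cite[Theorem 1.1]{GM}. Griffiths and Mattos conjectured a larger constant for every fixed $p\in(0,1)$, see~\cite[Conjecture 1.4]{GM}. A second use of our main estimate confirms this for $p\le1/2$.

\begin{theorem}\label{thm:conj}
Fix $p\in(0,1/2]$, an integer $C\ge3$ and $\eps>0$, and let $k=k_0-C$. Then with high probability
\[
\nu\big(G(n,p)\big)\,\ge\,\frac{2(\gamma-2-\eps)pn^2\log n}{k^4}.
\]
\end{theorem}

We do not prove the conjecture for $p>1/2$.

\subsection{Intuition for the proof}

Start with a random graph slightly sparser than $G(n,p)$, and plant $t$ random edge-disjoint $k$-cliques in it. The result certainly has a packing of size $t$. We would like to replace the planted cliques, one at a time, by independent random edges, losing only $o(1)$ in the expected value of $\nu$ at each replacement.

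Once the change in edge density has been allowed for, planting one clique moves the distribution of the graph by about $(n^{-3}+n^{-\gamma})^{1/2}$ in $L^2$. The two terms come from pairs of cliques sharing $3$ and $k$ vertices. Since $\nu$ has standard deviation at most $n$, the Cauchy--Schwarz inequality bounds the loss by about $n(n^{-3}+n^{-\gamma})^{1/2}$, which is small when $\gamma>2$. Each replacement uses up about $k^2/n^2$ of the edge density, and we can lower the density by order $p\log n/k^2$ while keeping the exponent $\gamma$ above $2$. This allows $t$ to be of order $pn^2\log n/k^4$.

\subsection{Background on the method}

The ingredients are well known. That $\nu$ is concentrated, because one edge changes it by at most $1$, is the key observation of Bollob\'as~\cite{B88}. Frieze~\cite{Frieze} combined concentration of this kind with a second moment bound. The orthogonal expansion in Section~\ref{sec:plant} was developed for random graph statistics by Janson~\cite{Janson}, and the coefficients of a planted clique in this expansion are familiar from the planted clique problem, see for example~\cite{BHKKMP}. Replacing one object at a time goes back to Lindeberg's proof of the central limit theorem.

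The closest argument that we know is due to Heckel~\cite{Heckel} and Heckel and Riordan~\cite{HR}. They prove non-concentration of the chromatic number by a chain of comparisons, each resting on the fact that planted independent sets of nearly maximum size are hard to detect. We need far too many comparisons to add up total variation distances. Instead we cancel the first-order effect of the clique against sprinkled edges, and compare expectations.

\subsection*{Plan of the article}

Section~\ref{sec:over} states three auxiliary results and deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:plant} and~\ref{sec:choose}. Section~\ref{sec:conj}, which is not needed for Theorem~\ref{thm:main}, contains the proof of Theorem~\ref{thm:conj}.

\section{Overview of the proof}\label{sec:over}

We identify graphs on $[n]$, including cliques, with their edge sets. Logarithms are natural and $n$ is large. We write $G_q$ for a copy of $G(n,q)$ that is independent of all other random choices.

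A real function $F$ of graphs on $[n]$ is \emph{increasing and Lipschitz} if adding an edge always raises it by an amount in $[0,1]$. An edge lies in at most one clique of a packing, so $G\mapsto\nu(G\setminus U)$ is such a function for every fixed graph $U$. The edge-exposure martingale of $F(G_q)$ has $\binom n2$ orthogonal increments, each of absolute value at most $1$. Hence
\begin{equation}\label{eq:var}
\Var F(G_q)\,\le\, n^2 .
\end{equation}

Say that a random $k$-clique $K\se K_n$ is \emph{$(w,M)$-spread} if it contains each given edge with probability at most $w$, and equals each given clique with probability at most $M/\binom nk$. The cost of replacing such a clique by independent edges is governed by
\[
\Delta(q)\,:=\,\sum_{j=3}^{k}\frac{\binom kj^2}{E_q(n,j)} .
\]

\begin{prop}\label{prop:plant}
Let $q,w\in(0,1)$ satisfy $n^2w^2\le q$, let $K$ be a $(w,M)$-spread $k$-clique, and let $F$ be increasing and Lipschitz. Then
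\[
\Ex{F(G_q\cup K)}\,\le\,\Ex{F(G_{q+(1-q)w})}\,+\,n\sqrt{M\Delta(q)}\,+\,\frac{n^3w^2}{q}.
\]
\end{prop}

As usual in second moment calculations for cliques, only the two ends of the sum matter.

\begin{lemma}\label{lem:Delta}
If $4\le k\le n$ and $q^{k-3}\le k^{-8}$, then $\Delta(q)\le k^7/\min\{E_q(n,3),E_q(n,k)\}$.
\end{lemma}

Now let $(p,k)$ be admissible. Then $k\to\infty$. Also $1\le E_p(n,k)\le n^kp^{\binom k2}$, so $k\le1+2\log_{1/p}n=O(\log n)$. Since $p^{k-3}\le n^{-1+o(1)}$, Lemma~\ref{lem:Delta} applies to every $q\le p$. Set
\[
\alpha:=\min\{\gamma-2,1\},\qquad
\rho:=p\cdot\min\left\{\frac{\alpha\log n}{20k^2},\frac35\right\},\qquad
t:=\left\lfloor\frac{\rho n^2}{k^2}\right\rfloor,\qquad
w:=\frac{5k^2}{4n^2}.
\]
Note that $\alpha$ is bounded away from $0$, that $\rho=n^{-o(1)}$ and that $t=n^{2-o(1)}$. The next proposition supplies the cliques to be planted. It concerns only the complete graph.

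\begin{prop}\label{prop:choose}
There is a random sequence $K^1,\dots,K^t$ of pairwise edge-disjoint subgraphs of $K_n$ with the following properties.
\begin{enumerate}
\item[$(i)$] Given any outcome of $K^1,\dots,K^{i-1}$, either $K^i$ is surely empty or it is a $(w,n^{\alpha/4})$-spread $k$-clique.
\item[$(ii)$] With high probability, none of $K^1,\dots,K^t$ is empty.
\end{enumerate}
\end{prop}

Here and in Section~\ref{sec:choose} we use the inequality $1-x\ge e^{-2x}$, valid for $0\le x\le3/4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Propositions~\ref{prop:plant} and~\ref{prop:choose} and Lemma~\ref{lem:Delta}]
For $0\le i\le t$, put $q_i:=p-iw$ and $U_i:=K^1\cup\dots\cup K^i$. We first check that planting is cheap at each density $q_i$. We have $tw/p\le5\rho/(4p)\le3/4$, so $q_i\ge p/4$ and
\[
\frac{E_{q_i}(n,k)}{E_p(n,k)}\,\ge\,\left(1-\frac{5\rho}{4p}\right)^{\binom k2}\,\ge\,\exp\left(-\frac{5\rho k^2}{4p}\right)\,\ge\, n^{-\alpha/16}.
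\]
Thus $E_{q_i}(n,k)\ge n^{2+15\alpha/16}$ and $E_{q_i}(n,3)=n^{3-o(1)}$, and Lemma~\ref{lem:Delta} gives $\Delta(q_i)\le n^{-2-\alpha/2}$. Therefore Proposition~\ref{prop:plant} applies with $q=q_i$ and $M=n^{\alpha/4}$, and its two error terms add up to at most
\[
n^{-\alpha/8}+n^{-1+o(1)}\,\le\,2n^{-\alpha/8}\,=:\,\eta .
\]

Let $\phi_i:=\Ex{\nu(G_{q_i}\setminus U_i)}$. We claim that, for $1\le i\le t$,
\begin{equation}\label{eq:step}
\phi_{i-1}\,\ge\,\phi_i+(1-\eta)\,\pr{K^i\ne\emptyset}.
\end{equation}
Condition on $K^1,\dots,K^{i-1}$ and let $F(G):=\nu(G\setminus U_{i-1})$. Suppose first that $K^i$ is a spread clique. It has no edge in $U_{i-1}$, so it can be added to any packing of $G\setminus U_i$, and hence $F(G\cup K^i)\ge\nu(G\setminus U_i)+1$ for every $G$. As $q_{i-1}\ge q_i+(1-q_i)w$, Proposition~\ref{prop:plant} shows that the conditional expectations satisfy
\[
\Ex{F(G_{q_{i-1}})}\,\ge\,\Ex{F(G_{q_i}\cup K^i)}-\eta\,\ge\,\Ex{\nu(G_{q_i}\setminus U_i)}+1-\eta .
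\]
If instead $K^i$ is empty, then $U_i=U_{i-1}$, and $\Ex{F(G_{q_{i-1}})}\ge\Ex{\nu(G_{q_i}\setminus U_i)}$ by monotonicity. Averaging over $K^1,\dots,K^{i-1}$ proves~\eqref{eq:step}.

Summing~\eqref{eq:step} over $i$, and using $\phi_t\ge0$ and Proposition~\ref{prop:choose}$(ii)$, we obtain $\Ex{\nu(G_p)}=\phi_0\ge(1-o(1))t$. By~\eqref{eq:var} and Chebyshev's inequality, with high probability
\[
\nu(G_p)\,\ge\,(1-o(1))t-n^{3/2}\,=\,(1-o(1))\min\left\{\frac{\alpha pn^2\log n}{20k^4},\ \frac{3pn^2}{5k^2}\right\},
\]
which exceeds the bound in the theorem.
\end{proof}

\section{The effect of planting one clique}\label{sec:plant}

In this section we prove Proposition~\ref{prop:plant} and Lemma~\ref{lem:Delta}.

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
Let $R$ be the random graph that contains each edge $e$ independently with probability $\pr{e\in K}$. The edges of $G_q\cup R$ are independent and have probabilities at most $q+(1-q)w$, so
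\[
\Ex{F(G_q\cup R)}\,\le\,\Ex{F(G_{q+(1-q)w})}.
\]
It remains to compare $G_q\cup K$ with $G_q\cup R$.

For a set $S$ of edges of $K_n$, define
\[
\chi_S(G)\,:=\,\prod_{e\in S}\frac{1_{\{e\in G\}}-q}{\sqrt{q(1-q)}} .
\]
These functions form an orthonormal basis with respect to the law of $G_q$. We may therefore write $F=\sum_Sa_S\chi_S$, where $\sum_{S\ne\emptyset}a_S^2=\Var F(G_q)\le n^2$ by~\eqref{eq:var}.

Put $\theta:=(1-q)/q$. For a fixed graph $H$, the factors of $\chi_S(G_q\cup H)$ are independent. Those with $e\in H$ equal $\sqrt\theta$, and the others have mean zero. Hence, for any random graph $H$ independent of $G_q$,
\[
\Ex{F(G_q\cup H)}\,=\,\sum_S a_S\,\theta^{|S|/2}\,\pr{S\se H}.
\]
By the choice of $R$, the terms with $|S|\le1$ are the same for $H=K$ and $H=R$. Applying the Cauchy--Schwarz inequality to the other terms gives
\begin{equation}\label{eq:CS}
\Ex{F(G_q\cup K)}-\Ex{F(G_q\cup R)}\,\le\, n\sqrt{\sigma(K)}+n\sqrt{\sigma(R)},
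\end{equation}
where $\sigma(H):=\sum_{|S|\ge2}\theta^{|S|}\,\pr{S\se H}^2$.

There are at most $n^{2s}/s!$ sets of $s$ edges, and $n^2w^2\le q$, so
\[
\sigma(R)\,\le\,\sum_{s\ge2}\frac1{s!}\left(\frac{n^2w^2}{q}\right)^{s}\,\le\,\left(\frac{n^2w^2}{q}\right)^2 .
\]
To bound $\sigma(K)$, take an independent copy $K'$ of $K$, so that
\[
\sigma(K)\,=\,\mathbb{E}\Bigg[\sum_{S\se K\cap K',\ |S|\ge2}\theta^{|S|}\Bigg].
\]
If $K$ and $K'$ share exactly $j$ vertices, then the inner sum is empty for $j\le2$, and is at most $(1+\theta)^{\binom j2}=q^{-\binom j2}$ for $j\ge3$. Given $K$, the probability of sharing exactly $j$ vertices is at most
\[
\binom kj\binom{n-j}{k-j}\frac{M}{\binom nk}\,=\,\frac{M\binom kj^2}{\binom nj}.
\]
Thus $\sigma(K)\le M\Delta(q)$, and the proposition follows from~\eqref{eq:CS}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:Delta}]
As functions of $j$, the expression $\log\binom nj$ is concave and $\binom j2+(j-3)(k-j)/2$ is affine. So $E_q(n,j)\,q^{(j-3)(k-j)/2}$ is log-concave, and its minimum over $3\le j\le k$ is attained at an endpoint. This minimum is $\mu:=\min\{E_q(n,3),E_q(n,k)\}$.

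Given $j$, let $i:=\min\{j-3,k-j\}$. Then $\binom kj\le k^{i+3}$ and $(j-3)(k-j)\ge i(k-3)/2$, and hence
\[
\frac{\binom kj^2}{E_q(n,j)}\,\le\,\frac{k^{2i+6}\,q^{i(k-3)/4}}{\mu}\,\le\,\frac{k^6}{\mu}.
\]
Summing over $j$ completes the proof.
\end{proof}

\section{Choosing the planted cliques}\label{sec:choose}

We now prove Proposition~\ref{prop:choose}. The cliques cover so few pairs that each can be built greedily, one vertex at a time.

\begin{proof}[Proof of Proposition~\ref{prop:choose}]
Let $d:=\lfloor5\rho n\rfloor=n^{1-o(1)}$. The definition of $\rho$ and the assumption $k\ge\log_{1/p}n$ give
\begin{equation}\label{eq:d}
\frac{kd}{n}\,\le\,\frac{p\log n}{4k}\,\le\,\frac{p\log(1/p)}{4}\,\le\,\frac1{4e}\,<\,\frac1{10}
\qquad\text{and}\qquad
\frac{k^2d}{n}\,\le\,\frac{\alpha\log n}{4}.
\end{equation}

Suppose that $K^1,\dots,K^{i-1}$ have been chosen, and let $U$ be their union. If $U$ has a vertex of degree at least $d$, let $K^i$ be empty. Otherwise choose vertices $v_1,\dots,v_k$ in turn, each uniformly among the vertices that are neither equal to, nor adjacent in $U$ to, an earlier one. Let $K^i$ be the clique on these vertices, which has no edge in $U$.

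By~\eqref{eq:d}, there are always at least $n-jd\ge9n/10$ options for $v_{j+1}$. Thus $K^i$ contains a given vertex with probability at most $10k/(9n)$, and a given edge with probability at most $(10k/(9n))^2\le w$. It equals a given clique with probability at most
\[
k!\prod_{j=0}^{k-1}\frac1{n-jd}\,\le\,\frac{k!}{n^k}\exp\left(\frac{k^2d}{n}\right)\,\le\,\frac{n^{\alpha/4}}{\binom nk}.
\]
This proves $(i)$.

If some $K^i$ is empty, then some vertex lies in at least $s:=\lceil d/k\rceil$ of the chosen cliques. The bound $10k/(9n)$ holds at every step, whatever happened before. A union bound over the vertex and the $s$ steps shows that this event has probability at most
\[
n\binom ts\left(\frac{10k}{9n}\right)^s\,\le\, n\left(\frac{10e}{9}\cdot\frac{tk^2}{nd}\right)^s\,\le\, n\left(\frac23\right)^s\,=\,o(1),
\]
since $tk^2/(nd)\le1/5+o(1)$ and $s=n^{1-o(1)}$. This proves $(ii)$, and completes the proof of Theorem~\ref{thm:main}.
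\end{proof}

\section{The conjectured constant for \texorpdfstring{$p\le1/2$}{p at most 1/2}}\label{sec:conj}

When $p\le1/2$, Proposition~\ref{prop:plant} also gives a useful bound in the complement of the graph, where it says that deleting the edges of a random clique is hardly worse than deleting random edges. We then need not keep a record of the cliques already used.

\begin{proof}[Proof of Theorem~\ref{thm:conj}]
We may restrict attention to those $n$ for which $\gamma>2+\eps$, as otherwise there is nothing to prove. Define $p_0<p$ by $E_{p_0}(n,k)=n^{2+\eps/2}$. Since $k=\Theta(\log n)$, and $\gamma=O(1)$ by~\eqref{eq:Cgamma}, we have
\begin{equation}\label{eq:p0}
p-p_0\,=\,p\left(1-n^{-(\gamma-2-\eps/2)/\binom k2}\right)\,=\,(2+o(1))\frac{(\gamma-2-\eps/2)\,p\log n}{k^2}.
\end{equation}
Let $K$ be a uniformly random $k$-clique of $K_n$. It is $(w,1)$-spread, where now $w:=\binom k2/\binom n2$. Write $f(x):=\Ex{\nu(G_x)}$.

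Let $q\in[p_0,p]$. As $\Delta$ is decreasing and $q\le1/2$, Lemma~\ref{lem:Delta} gives $\Delta(1-q)\le\Delta(q)=o(n^{-2})$, uniformly in $q$. Apply Proposition~\ref{prop:plant} to $\nu$ at density $q$, and to the increasing Lipschitz function $G\mapsto-\nu(K_n\setminus G)$ at density $1-q$. We obtain
\[
\Ex{\nu(G_q\cup K)}\le f\big(q+(1-q)w\big)+o(1)
\qquad\text{and}\qquad
\Ex{\nu(G_q\setminus K)}\ge f(q-qw)-o(1).
\]
Every graph $G$ satisfies $\nu(G\cup K)\ge\nu(G\setminus K)+1$. Given $x\in[p_0,p-w]$, take $q:=x/(1-w)$, which lies in $[x,x+w]$. The two inequalities then combine to give
\[
f(x+w)\,\ge\, f(x)+1-o(1),
\]
uniformly in $x$. Iterating this and using~\eqref{eq:p0}, we find that
\[
f(p)\,\ge\,(1-o(1))\left\lfloor\frac{p-p_0}{w}\right\rfloor\,=\,(2-o(1))\frac{(\gamma-2-\eps/2)\,pn^2\log n}{k^4}.
\]
The theorem follows from~\eqref{eq:var} and Chebyshev's inequality.
\end{proof}

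\end{document}
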